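\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Dloc}{\mathcal{D}_{\mathrm{loc}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

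\title[Large Negative Mass in Polygons and Polyhedra]{The MIT Bag Operator with Large Negative Mass\\ in Polygons and Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit of the MIT bag operator in an arbitrary Lipschitz polyhedron when the mass tends to $-\infty$. The convergence holds in the norm resolvent sense, and the limit is a self-adjoint Dirac operator on the polyhedral surface, up to finitely many zero modes attached to the vertices. If every vertex has a plane of symmetry, and also for almost every linear image of any polyhedron, these modes are absent and the limit is the distinguished realization. For convex polyhedra of this kind we compute the first correction to the eigenvalues. It is carried by the edges and involves an explicit function of the dihedral angles. In dimension two, we show that the operator in a sector has no eigenvalues, compute its scattering phase, and deduce an exponentially accurate quantization rule in polygons.
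\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations and state of the art}
The MIT bag model confines a relativistic particle to a region $\Omega$ by a local boundary condition for the Dirac operator. Its planar version, the infinite mass boundary condition, is used for graphene quantum dots. When the mass is negative, say equal to $-M$, the same operator is a basic continuum model of a topological insulator: the states with energy well inside $(-M,M)$ live in a layer of width $1/M$ along $\pa\Omega$. The problem is to find the operator that governs them as $M\to+\infty$.

\paragraph{Smooth domains}
Arrizabalaga, Le Treust and Raymond \cite{ALTR} obtained an effective operator on the boundary of a smooth domain of $\R^3$. Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} identified it, in every dimension: the eigenvalues of the square of the bag operator converge to those of the square of the intrinsic Dirac operator of $\pa\Omega$. Flamencourt \cite{Fl} extended this result to spin manifolds.

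\paragraph{Domains with corners}
Their study was started by Le Treust and Ourmi\`eres-Bonafos \cite{LTOB}, who classified the self-adjoint realizations in sectors. They presented this as a first step towards the large mass asymptotics in polyhedra, with the aim of understanding how corners affect the spectrum. They also left open the existence of eigenvalues in the gap for a sector with negative mass. Self-adjointness is now known in curvilinear polygons \cite{PV} and in all bounded Lipschitz domains \cite{BHSS,BKMP}. The paper \cite{BKMP} also treats, for a class of non-smooth domains, the different limit in which a large positive mass is placed outside $\Omega$. For the large negative mass limit we know of no result in the presence of a corner, even for a square or a cube. Matching conditions along edges have been derived formally in physics, for instance by rounding the edge \cite{Va}, and the scattering of edge states at a corner of a domain wall is studied in \cite{Dr}.

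This paper solves the problem for polyhedra and polygons. The proofs in \cite{ALTR,MOP} rest on tubular coordinates and on a Robin-type quadratic form for the square of the operator, and they do not extend to our setting. At a convex corner the scalar version of this form has negative eigenvalues of order $M^2$ (see \cite{LP}), and at a non-convex corner the operator domain is not contained in $H^1$.

Our techniques are the following. We solve the sector explicitly by the Sommerfeld--Malyuzhinets method of diffraction theory \cite{Ma,BLG}. This yields compactness along the edges. Compactness then gives, on the cones at the vertices, weighted estimates in the spirit of Kondrat'ev \cite{Ko}, whose critical exponents are those of the \emph{surface} operator. The idea that threshold solutions of a model problem select the vertex conditions is familiar from thin networks \cite{Gr} and from Robin Laplacians in polygons \cite{KOP}.

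\subsection{The bag operator and the Dirac operator of a polyhedral surface}\label{ss:ops}
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. We use the Dirac matrices $\alpha_j=\sigma_2\otimes\sigma_j$ and $\beta=\sigma_1\otimes1_2$. Scalar products are linear in the first argument. For a bounded Lipschitz domain $\Omega\subset\R^3$ with outer normal $\n$, and for $M>0$, set $\mathcal B_\n=-i\beta\,\alpha\cdot\n$ and
\begin{equation}\label{eq:A}
\begin{split}
&A_M=-i\alpha\cdot\nabla-M\beta=\begin{pmatrix}0&-\sigma\cdot\nabla-M\\ \sigma\cdot\nabla-M&0\end{pmatrix},\\
&\cD(A_M)=\{u\in H^{1/2}(\Omega,\C^4):\ \alpha\cdot\nabla u\in L^2,\ \mathcal B_\n u=u\text{ on }\pa\Omega\}.
\end{split}
\end{equation}
In the plane, $H_M=-i\sigma\cdot\nabla-M\sigma_3$ is defined in the same way, with $\mathcal B_\n=-i\sigma_3\,\sigma\cdot\n$. Both operators are self-adjoint with compact resolvent \cite{BHSS,BKMP}. In a sector, a wedge or a cone, $\Dloc$ denotes the set of functions that satisfy the conditions in \eqref{eq:A} after multiplication by any smooth compactly supported function.

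A spinor $(u,0)$, with $u\in\C^2$, is called \emph{upper} and is identified with $u$. For upper spinors the boundary condition reads $\sigma\cdot\n\,u=u$, and $A_1$ reduces to
\[
T=\sigma\cdot\nabla-1 .
\]
The antiunitary map $K(u,v)=(\sigma_2\bar v,\sigma_2\bar u)$ commutes with $A_M$ and exchanges upper and lower spinors.

A \emph{polyhedron} is a bounded Lipschitz domain $\Omega\subset\R^3$ whose boundary $\Sigma$ is a finite union of planar polygons. Near a vertex $v$ it coincides with $v+\cC_v$, where $\cC_v$ is a \emph{cone}. By this we always mean a rotated copy of $\{x_3>\phi(x_1,x_2)\}$, with $\phi$ continuous, positively homogeneous and piecewise linear.

Let $L^2(\Sigma,\mathbb S)$ be the space of $\varphi\in L^2(\Sigma,\C^4)$ such that $\mathcal B_\n\varphi=\varphi$. On each face, the tangential operator $D=-i\alpha\cdot\nabla_\Sigma$ preserves this condition. Along an edge between faces with normals $\n_1,\n_2$ we impose
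\begin{equation}\label{eq:U}
\varphi_2=U\varphi_1,\qquad U=\frac{1+(\alpha\cdot\n_2)(\alpha\cdot\n_1)}{|\n_1+\n_2|}.
\end{equation}
The matrix $U$ is the spin lift of the rotation about the edge that sends $\n_1$ to $\n_2$. Once the two faces are unfolded, $D$ has constant coefficients. Thus $D$ is the intrinsic Dirac operator of $\Sigma$, which is a flat surface with conical points. Derivatives across an edge are always understood in the unfolded chart.

Let $\Theta_v$ be the sum of the face angles at $v$, and put
\[
N_v=\frac{\pi}{\Theta_v}(2\Z+1).
\]
Take polar coordinates $(r,\vartheta)$ on $\pa\cC_v$. Let $g(\vartheta)\in SU(2)$ be a lift of the direct frame $(e_r,e_\vartheta,\n)$ which is continuous in the unfolded charts. Then $g(\vartheta+\Theta_v)=-g(\vartheta)$, because this is true for a plane and the sign is constant along the deformation $t\phi$. On upper spinors $r^{-1/2}f\,g\binom10$, the operator $D$ acts as $f\mapsto(\pa_r+ir^{-1}\pa_\vartheta)f$. Its homogeneous solutions are therefore
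\[
h_\nu=r^{\nu-1/2}e^{i\nu\vartheta}g(\vartheta)\tbinom10,\qquad \nu\in N_v .
\]

We recall the classical description of the realizations of $D$ \cite{Ch,BS}. If $\varphi$ and $D\varphi$, computed away from the vertices, belong to $L^2$, then near $v$
\[
\varphi=\sum_{\nu\in N_v,\ |\nu|<1/2}\big(c^+_{v,\nu}h_\nu+c^-_{v,\nu}Kh_\nu\big)+\varphi_0 ,
\]
where $\varphi_0$ is in the minimal domain and $r^{-1/2}\varphi_0\in L^2$. The boundary form of $D$ pairs $c^+_{v,\nu}$ non-degenerately with $c^-_{v,-\nu}$. Hence, for any family $I=(I_v)$ of subsets $I_v\subset N_v\cap(0,\frac12)$, the conditions
\begin{equation}\label{eq:DI}
c^\pm_{v,\nu}=0\ \text{ for }\nu\in I_v,\qquad c^\pm_{v,-\nu}=0\ \text{ for }\nu\in \big(N_v\cap(0,\tfrac12)\big)\setminus I_v
\end{equation}
define a self-adjoint operator $D_I$, and its resolvent is compact. When all the $I_v$ are empty we obtain the \emph{distinguished} realization $D_\Sigma$, characterized by $r^{-1/2}\varphi\in L^2$.

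To compare operators on $\Omega$ and on $\Sigma$, we define $J_M:L^2(\Sigma,\mathbb S)\to L^2(\Omega,\C^4)$ by linearity from the following rule. If $\varphi$ is supported in one face $F$, then $J_M\varphi$ is the restriction to $\Omega$ of the function equal to
\[
\sqrt{2M}\,e^{-Mt}\varphi(y)\quad\text{at the point } y-t\n_F,\quad y\in F,\ t>0,
\]
and to zero elsewhere.

\subsection{Main results}

\subsubsection{The large mass limit in polyhedra}
Write $r=|x|$ and $\rho=1+r$. To a cone $\cC$ we associate the space of upper spinors
\[
Z(\cC)=\{z\in\Dloc:\ Tz=0\text{ in }\cC,\ \rho^{-1/2}z\in L^2(\cC)\}.
\]
The cone, or the corresponding vertex, is called \emph{regular} if $Z(\cC)=\{0\}$.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a polyhedron. For each vertex $v$ there are an integer $d_v\ge0$ and a set $I_v\subset N_v\cap(0,\frac12)$, depending only on $\cC_v$, with
\[
d_v+\#I_v=\dim Z(\cC_v)<\infty ,
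\]
such that the following holds for $d=\sum_vd_v$.
\begin{enumerate}[(i)]
\item There are orthogonal projections $\Pi_M$ of rank $2d$ such that, for all $\zeta\in\C\setminus\R$,
\[
\big\|(A_M-\zeta)^{-1}-J_M(D_I-\zeta)^{-1}J_M^*+\zeta^{-1}\Pi_M\big\|\xrightarrow[M\to+\infty]{}0 .
\]
\item In bounded intervals, the eigenvalues of $A_M$ converge with multiplicities to those of $D_I\oplus0_{\C^{2d}}$.
\end{enumerate}
In particular, if all the vertices are regular, $A_M$ converges to $D_\Sigma$.
\end{theorem}

If $\Omega$ is convex, then $\Theta_v<2\pi$ at every vertex, so that $D_I=D_\Sigma$ with no regularity assumption.

\subsubsection{Regular vertices}

\begin{theorem}\label{thm:reg}
The following holds.
\begin{enumerate}[(i)]
\item \textbf{[Symmetric cones]} A cone that is invariant under the reflection in a plane through its vertex is regular.
\item \textbf{[Generic polyhedra]} Let $\Omega$ be any polyhedron. For all $g\in GL^+(3,\R)$ outside a closed set of measure zero, all the vertices of $g\Omega$ are regular.
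\end{enumerate}
\end{theorem}

\begin{remark}
Convexity is not required. Point (i) covers the Platonic solids, all right prisms and the Fichera corner. We do not know whether a non-regular cone exists. Theorem \ref{thm:main} holds in either case.
\end{remark}

\subsubsection{The influence of the edges}
For $\theta\in(0,2\pi)$ and $E=\tanh\eta\in(-1,1)$, define
\begin{equation}\label{eq:delta}
\begin{split}
\delta_\theta(E)&=\int_0^\infty\frac{\sin2\eta t}{t}\;\frac{\cosh\theta t-\cosh\pi t}{\sinh\theta t\,\sinh\pi t}\,dt,\\
\ell(\theta)&=\delta_\theta'(0)=2\int_0^\infty\frac{\cosh\theta t-\cosh\pi t}{\sinh\theta t\,\sinh\pi t}\,dt .
\end{split}
\end{equation}
The number $\ell(\theta)$ has the sign of $\theta-\pi$. The substitution $x=\tanh(\pi t/4)$ gives $\ell(\pi/2)=-1-2/\pi$.

Let $\theta_e$ be the interior dihedral angle along an edge $e$. Put $D_\perp=-i(\alpha\cdot\tau)\pa_\tau$, where $\tau$ is a unit vector tangent to $\Sigma$ and orthogonal to $e$.

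\begin{theorem}\label{thm:edge}
Let $\Omega$ be a convex polyhedron with regular vertices, and let $\lambda$ be an eigenvalue of $D_\Sigma$. Let $q_1,\dots,q_n$ be the eigenvalues of the Hermitian form
\[
q(\varphi,\psi)=\sum_e\ell(\theta_e)\int_e\ip{D_\perp\varphi,\psi},\qquad\varphi,\psi\in\ker(D_\Sigma-\lambda).
\]
Then the eigenvalues of $A_M$ that converge to $\lambda$ are
\[
\lambda-\frac{q_j}{M}+o\Big(\frac1M\Big),\qquad j=1,\dots,n.
\]
\end{theorem}

To first order, an edge thus acts as a flat strip of signed width $\ell(\theta_e)/M$ inserted in $\Sigma$, and the vertices do not contribute.

\begin{corollary}\label{cor:plato}
For a Platonic solid with dihedral angle $\theta$ and faces of inradius $r_0$, one has $q_j=\lambda\ell(\theta)/(2r_0)$ for all $j$. For the unit cube, the eigenvalues are $\lambda\big(1+(1+\frac2\pi)M^{-1}\big)+o(M^{-1})$.
\end{corollary}

\subsubsection{Sectors and polygons}
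In a sector, $H_M$ denotes the distinguished realization of \cite{LTOB}. The first point below answers the question left open there.

\begin{theorem}\label{thm:2d}
The following holds.
\begin{enumerate}[(i)]
\item \textbf{[Sectors]} In a sector of any aperture $\theta\in(0,2\pi)$, the operator $H_M$ has no eigenvalues. An edge wave of energy $\lambda\in(-M,M)$ is transmitted through the corner with the phase factor $e^{i\delta_\theta(\lambda/M)}$, in the sense of \eqref{eq:Psi} below.
\item \textbf{[Polygons]} Let $\Omega$ be a simple polygon with perimeter $L$ and angles $\theta_j$, and let $\eps\in(0,1)$. For large $M$, let $\Lambda_k$ be the solution in $|\Lambda|\le(1-\eps/2)M$, when it exists, of
\begin{equation}\label{eq:BS}
\Lambda L+\sum_j\delta_{\theta_j}(\Lambda/M)=(2k+1)\pi,\qquad k\in\Z .
\end{equation}
There is $c>0$ such that, for large $M$, every eigenvalue $\lambda$ of $H_M$ with $|\lambda|\le(1-\eps)M$ lies in one of the intervals $[\Lambda_k-e^{-cM},\Lambda_k+e^{-cM}]$. Each of these intervals contains exactly one eigenvalue, which is simple. For fixed $k$, it equals
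\[
\frac{(2k+1)\pi}{L+M^{-1}\sum_j\ell(\theta_j)}+O(M^{-3}).
\]
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}
Section \ref{sec:main} states the main lemmas and derives Theorem \ref{thm:main} from them. The lemmas are proved in Section \ref{sec:lemmas}, together with Theorem \ref{thm:2d}(i). Section \ref{sec:reg} deals with regular cones and Section \ref{sec:asym} with the eigenvalue asymptotics. The appendix constructs the special function used in the sector.

\section{The large mass limit}\label{sec:main}

\subsection{Preliminaries}\label{ss:prel}
Besides self-adjointness, we use the following facts about bounded Lipschitz domains; see \cite[Lemmas 4.1 and 4.2]{BHSS} and \cite[Section 3]{BKMP}. On the space $\{u\in H^{1/2}:\alpha\cdot\nabla u\in L^2\}$, the trace is bounded into $L^2(\pa\Omega)$ and Green's formula holds. The Dirac layer potentials of $L^2$ densities belong to this space and satisfy the usual jump relations.

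Every bounded portion of a sector, a wedge or a cone is also a portion of a bounded Lipschitz domain. Consequently:
\begin{itemize}
\item weak solutions in $L^2_{\rm loc}$ of the boundary value problem, with data in $L^2_{\rm loc}$, belong to $\Dloc$;
\item subsets of $\Dloc$ that are locally bounded in the graph norm are relatively compact in $L^2_{\rm loc}$, up to the boundary;
\item $A_M$ is self-adjoint on $\{u\in\Dloc:u,A_Mu\in L^2\}$, and the compactly supported elements form a core (use cut-offs $\chi(x/R)$).
\end{itemize}
The same holds for $H_M$. In a sector this gives the distinguished realization of \cite{LTOB}, since the domain of the latter is contained in $H^{1/2}$. For $u$ supported away from the boundary, the Fourier transform gives
\begin{equation}\label{eq:int}
\|(A_M-\lambda)u\|\ge(M-|\lambda|)\|u\|,\qquad\text{and likewise for }H_M .
\end{equation}

The operators $J_M$ make sense for wedges and cones as well, and they are uniformly bounded. Testing on continuous sections with compact support in the open faces, we see that $J_M^*J_M\to1$ strongly, and that $\chi J_M-J_M\chi\to0$ strongly for bounded continuous $\chi$. For a bounded sequence $(u_M)$ in $L^2(\Omega)$ we write
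\[
u_M\to\varphi\quad\text{if }\|u_M-J_M\varphi\|\to0,\qquad u_M\rightharpoonup\varphi\quad\text{if }J_M^*u_M\to\varphi\text{ weakly}.
\]
The first convergence implies the second. If $u_M\to\varphi$ and $v_M\rightharpoonup\psi$, then $\ip{u_M,v_M}\to\ip{\varphi,\psi}$ and $\|\psi\|\le\liminf\|v_M\|$.

\subsection{The sector}\label{ss:sector}
Let $S=\{r>0,\ |\vartheta|<\omega\}$ be the sector of aperture $\theta=2\omega\in(0,2\pi)$, and let $H=H_1$. The outer normals $\n_\pm$ to the sides $\vartheta=\pm\omega$ have polar angles $\pm\gamma_0$, where $\gamma_0=\omega+\pi/2$. Let $\tau_\pm$ be $\n_\pm$ rotated by $\pi/2$, so that $\mathcal B_{\n_\pm}=\sigma\cdot\tau_\pm$. Put
\[
\e(\gamma)=\frac1{\sqrt2}\begin{pmatrix}e^{-i\gamma/2}\\ ie^{i\gamma/2}\end{pmatrix},\qquad g_\pm(x)=\pm\sqrt2\,e^{x\cdot\n_\pm}\,\e(\pm\gamma_0).
\]
On the side $\vartheta=\pm\omega$, the boundary condition says that $u$ is proportional to $\e(\pm\gamma_0)$. The signs in $g_\pm$ are chosen in accordance with \eqref{eq:U}:
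\begin{equation}\label{eq:par}
-\e(-\gamma_0)=e^{-i(\pi-\theta)\sigma_3/2}\,\e(\gamma_0).
\end{equation}

Fix smooth cut-offs $\xi_\pm(\vartheta)$, equal to $1$ for $|\vartheta\mp\omega|\le\omega/8$ and supported in $|\vartheta\mp\omega|<\omega/4$. Fix also a function $s(x)=r\,s_0(\vartheta)$ that equals $x\cdot\tau_\pm$ on the support of $\xi_\pm$, where $s_0$ is smooth and has a single zero, which is simple. On $\pa S$, the function $s$ is the signed arc length. For every $c>0$ there are $C,c'>0$ such that
\begin{equation}\label{eq:coarea}
\int_S|a(s(x))|^2\,r^{-1/2}e^{-cr}\,dx\le C\int_\R|a(t)|^2e^{-c'|t|}\,dt .
\end{equation}
To see this, take $s$ as a variable in place of $\vartheta$ near the zero of $s_0$, and in place of $r$ elsewhere.

\begin{lemma}\label{lem:Psi}
Let $|E|<1$. The following holds.
\begin{enumerate}[(i)]
\item The solutions $u\in\Dloc$ of $(H-E)u=0$ with $\rho^{-1}u\in L^2(S)$ are the multiples of a single function $\Psi_E$. It depends continuously on $E$ and, locally uniformly in $E$,
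\begin{equation}\label{eq:Psi}
\big|\Psi_E-e^{iEs}\big(\xi_+g_++e^{i\delta_\theta(E)}\xi_-g_-\big)\big|\le Cr^{-1/4}e^{-cr}.
\end{equation}
\item The function $R_E=(\sigma\cdot\nabla s-1)\Psi_E$ is $O(r^{-1/4}e^{-cr})$, and $\int_S\ip{R_0,\Psi_0}=-\ell(\theta)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:sector}
Let $|E|<1$. There is a bounded linear map $Q:L^2(S,\C^2)\to L^2(\R)$ such that, for $u\in\cD(H)$ and $a=Qu$,
\[
\|a'\|+\|u-(a\circ s)\Psi_E\|\le C\|(H-E)u\| .
\]
Both $C$ and $\|Q\|$ are locally bounded in $E$.
\end{lemma}

\subsection{Wedges}
Let $W=S\times\R$, with points $(x',x_3)$. On $V=\ker(-i\alpha_1\alpha_2\beta-1)$, the triple $(\alpha_1,\alpha_2,\beta)$ is unitarily equivalent to $(\sigma_1,\sigma_2,\sigma_3)$. Moreover, $\alpha_3$ commutes with $\mathcal B_\n$. In the decomposition $\C^4=V\oplus\alpha_3V\simeq\C^2\otimes\C^2$ we get
\begin{equation}\label{eq:block}
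A_M=\begin{pmatrix}H_M&-i\pa_3\\-i\pa_3&-H_M\end{pmatrix}.
\end{equation}
We write a section on $\pa W$ as $\pm\e(\pm\gamma_0)\otimes a(s,x_3)$, with $a:\R^2\to\C^2$. By \eqref{eq:par} this is the unfolded chart. In it, $D=-i(\sigma_3\pa_s+\sigma_1\pa_3)$ and $D_\perp=-i\sigma_3\pa_s$. Define
\[
\cE_Ma=\sqrt M\,\Psi_0(Mx')\otimes a(s(x'),x_3),\qquad\cR_Ma=\sqrt M\,R_0(Mx')\otimes a(s(x'),x_3).
\]

\begin{lemma}\label{lem:wedge}
The following holds.
\begin{enumerate}[(i)]
\item The operators $\cE_M$ and $\cR_M$ are uniformly bounded in $L^2$, and $\cE_M-J_M$ and $\cR_M$ tend strongly to $0$. If $a\in H^1(\R^2,\C^2)$, then $\cE_Ma\in\cD(A_M)$ and
\[
A_M\cE_Ma=\cE_MDa+\cR_MD_\perp a .
\]
\item For every $u\in\cD(A_M)$ there is $a\in H^1(\R^2,\C^2)$ such that, with $C$ independent of $M$,
\[
\|a\|\le C\|u\|,\qquad\|\nabla a\|+M\|u-\cE_Ma\|\le C\|A_Mu\| .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:comp}
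Let $\Omega$ be a polyhedron or a cone, and let $M\to\infty$ along a sequence. Let $u_M\in\Dloc$ be such that $u_M$ and $A_Mu_M$ are bounded in $L^2$ on every compact set that contains no vertex. Then there are a subsequence and a section $\varphi$, locally $H^1$ away from the vertices, such that
\[
\chi u_M\to\chi\varphi,\qquad A_M(\chi u_M)\rightharpoonup D(\chi\varphi)
\]
for all $\chi\in C_c^\infty(\R^3)$ vanishing near the vertices.
\end{lemma}

In this situation we say that $u_M\to\varphi$ \emph{away from the vertices}.

\subsection{Cones}
Let $\cC$ be a cone with total angle $\Theta$, and let $N=\frac\pi\Theta(2\Z+1)$. For upper spinors and $\mu\in\R$, put
\[
\|u\|_\mu=\|\rho^{-1/2-\mu}u\|_{L^2(\cC)},\qquad Z_\mu=\{z\in\Dloc:\ Tz=0,\ \|z\|_\mu<\infty\}.
\]
The spaces $Z_\mu$ increase with $\mu$, and $Z_0=Z(\cC)$. Their elements are real analytic in $\cC$. For $z\ne0$ we may therefore set
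\[
z_M=z(M\,\cdot)/\|z(M\,\cdot)\|_{L^2(1<r<2)} .
\]

\begin{lemma}\label{lem:cone}
Let $\mu\notin N$. Then $\dim Z_\mu<\infty$, and all upper spinors $u\in\Dloc$ with $\|u\|_\mu<\infty$ satisfy
\[
\min_{z\in Z_\mu}\|u-z\|_\mu\le C\|Tu\|_{\mu-1}.
\]
\end{lemma}

\begin{lemma}\label{lem:Z}
Let $\mu<\mu'$ be outside $N$. The following holds.
\begin{enumerate}[(i)]
\item If $N\cap(\mu,\mu')=\emptyset$, then $Z_\mu=Z_{\mu'}$.
\item If $N\cap(\mu,\mu')=\{\nu\}$, then $\dim Z_{\mu'}/Z_\mu\le1$. For $z\in Z_{\mu'}\setminus Z_\mu$ and large $M$,
\[
\|(r+M^{-1})^{-1/2-\mu}z_M\|_{L^2(r<2)}\le C .
\]
Every sequence $M\to\infty$ has a subsequence along which $z_M$ converges, away from the vertex, to a non-zero multiple of $h_\nu$.
\item Let $Z^c=\bigcap_{\mu>-1/2}Z_\mu$. For all $0<\eps<R$,
\[
\sup_{z\in Z^c\setminus\{0\}}\frac{\|z\|_{L^2(\eps M<r<RM)}}{\|z\|_{L^2(r<M)}}\xrightarrow[M\to\infty]{}0 .
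\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
For the cone $\cC_v$, let $d_v=\dim Z^c$. Let $I_v$ be the set of $\nu\in N_v\cap(0,\frac12)$ such that $\dim Z_\mu$ jumps at $\mu=-\nu$. For each $\nu\in I_v$, choose an element $z^{v,\nu}$ that realizes the jump. By Lemma \ref{lem:Z}, these elements form a basis of $Z(\cC_v)$ modulo $Z^c$. Thus $d_v+\#I_v=\dim Z(\cC_v)$.

After a dilation, we may assume that the balls $B(v,3)$ are disjoint and that $\Omega$ coincides with $v+\cC_v$ in each of them. Let $\chi_v$ be a radial cut-off, equal to $1$ in $B(v,1)$ and supported in $B(v,2)$. Functions on $\cC_v$ are translated to $v$. We write $r$ for the distance to the set of vertices, and $r_M=r+M^{-1}$.

\subsubsection*{Step 1: the vertex modes}
Let $\Pi_M$ be the orthogonal projection onto the span of the functions $\chi_vz(M\,\cdot)$ and $K\chi_vz(M\,\cdot)$, where $v$ is a vertex and $z$ belongs to the space $Z^c$ of $\cC_v$. It has rank $2d$. By Lemma \ref{lem:Z}(iii), the unit vectors in its range tend to zero in $L^2$ outside any neighborhood of the vertices, uniformly. Since $A_M$ annihilates $z(M\,\cdot)$, we get
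\begin{equation}\label{eq:Pi}
\|A_M\Pi_M\|\to0,\qquad\Pi_MJ_M\to0\ \text{ strongly}.
\end{equation}

Let $(y^i_M)_i$ be the finite list of the functions $\chi_vz_M^{v,\nu}$ and $K\chi_vz_M^{v,\nu}$, $\nu\in I_v$. Lemma \ref{lem:Z}(ii) applies to them with some $\mu>-1/2$, so they do not concentrate at the vertices. Hence, along subsequences,
\begin{equation}\label{eq:y}
y^i_M\to y^i,\qquad A_My^i_M\to Dy^i,
\end{equation}
where the $y^i$ are non-zero multiples of $\chi_vh_{-\nu}$ and $K\chi_vh_{-\nu}$. For the second limit, note that $A_My_M^i$ only involves $\nabla\chi_v$, which is tangent to $\Sigma$.

\subsubsection*{Step 2: decomposition of the resolvent}
Take $M\to\infty$ and $f_M$ with $\|f_M\|\le1$, and let $u_M=(A_M-\zeta)^{-1}f_M$. To prove (i), it suffices to show that along a subsequence
\begin{equation}\label{eq:goal}
u_M=J_M(D_I-\zeta)^{-1}J_M^*f_M-\zeta^{-1}\Pi_Mf_M+o(1).
\end{equation}
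We may assume that \eqref{eq:y} holds and that $f_M\rightharpoonup f$. After scaling, Lemma \ref{lem:cone} with $\mu=0$ reads
\[
\min_{z\in Z(\cC_v)}\|r_M^{-1/2}(u-z(M\,\cdot))\|\le C\|r_M^{1/2}(\sigma\cdot\nabla-M)u\|\qquad\text{on }\cC_v.
\]
We apply it to the upper components of $\chi_vu_M$ and of $K\chi_vu_M$, and obtain
\[
u_M=k_M+\sum_ic^i_My^i_M+w_M,\qquad k_M=\Pi_Mk_M,\qquad\|r_M^{-1/2}w_M\|\le C .
\]
The $y^i$ are linearly independent, and $\Pi_My_M^i\to0$. Therefore $k_M$ and $c_M^i$ are bounded, and so is $A_Mw_M$. By Lemma \ref{lem:comp} and the weighted bound, we may assume that $w_M\to w$, with $r^{-1/2}w\in L^2$, and that $c_M^i\to c^i$. Using \eqref{eq:Pi}, we get
\[
u_M-k_M\to\varphi:=w+\sum_ic^iy^i,\qquad A_M(u_M-k_M)\rightharpoonup f+\zeta\varphi .
\]

\subsubsection*{Step 3: identification of the limit}
Lemma \ref{lem:comp} gives $D\varphi=f+\zeta\varphi$ away from the vertices. Since $r^{-1/2}w\in L^2$, the section $\varphi$ satisfies the second condition in \eqref{eq:DI}. Passing to the limit in
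\[
\ip{A_M(u_M-k_M),y^i_M}=\ip{u_M-k_M,A_My^i_M}
\]
gives $\ip{D\varphi,y^i}=\ip{\varphi,Dy^i}$, which is the first condition. Thus $\varphi=(D_I-\zeta)^{-1}f$. As this resolvent is compact, $(D_I-\zeta)^{-1}J_M^*f_M$ tends to $\varphi$ in norm. Finally, \eqref{eq:Pi} gives
\[
k_M=\Pi_Mu_M+o(1)=-\zeta^{-1}\Pi_Mf_M+o(1).
\]
This proves \eqref{eq:goal}, and hence (i).

For (ii), extend $J_M$ to a map $\widetilde J_M$ on $L^2(\Sigma,\mathbb S)\oplus\C^{2d}$, by an isometry from $\C^{2d}$ onto the range of $\Pi_M$. Let $G$ be the resolvent of $D_I\oplus0$ at $\zeta$. By (i), $(A_M-\zeta)^{-1}-\widetilde J_MG\widetilde J_M^*\to0$ in norm. Since $G$ is compact and $\widetilde J_M^*\widetilde J_M\to1$ strongly, the same holds with $(A_M-\zeta)^{-1}$ and $G$ replaced by $F(A_M)$ and $F(D_I\oplus0)$, for every $F\in C_0(\R)$, by the Stone--Weierstrass theorem. Point (ii) follows. \qed

\section{Proofs of the lemmas}\label{sec:lemmas}

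\subsection{The scattering states: proof of Lemma \ref{lem:Psi}}\label{ss:Psi}
Write $E=\tanh\eta$ and $\kappa=1/\cosh\eta$. For every $\gamma\in\C$, the plane wave
\[
w_\gamma=e^{\kappa r\cos(\vartheta-\gamma)}\,\e(\gamma-i\eta)
\]
solves $(-i\sigma\cdot\nabla-\sigma_3-E)w_\gamma=0$. Moreover,
\begin{equation}\label{eq:edgewave}
\pm\sqrt2\,w_{\pm\gamma_0+i\eta}=e^{iEx\cdot\tau_\pm}g_\pm .
\end{equation}
Let $p_\pm(\gamma)=\sin\frac12(\gamma+\frac\pi2\pm i\eta)$, and let $\m$ be the meromorphic function of Lemma \ref{lem:m}. In particular, $\m(\pm(\omega+\gamma))/p_\pm(\gamma)$ is even in $\gamma$.

\subsubsection*{Step 1: construction}
Take $Y>|\eta|$. Let $\Gamma_+$ be the polygonal path from $\pi+i\infty$ to $-\pi+i\infty$ through $\pi+iY$ and $-\pi+iY$. Let $\Gamma$ be the union of $\Gamma_+$ and of its image under $\gamma\mapsto-\gamma$. Define
\begin{equation}\label{eq:Somm}
\Psi_E(r,\vartheta)=\frac{\sqrt2}{2\pi i\,\Res_{\gamma_0+i\eta}\m}\int_{\vartheta+\Gamma}w_\gamma(r,\vartheta)\,\m(\gamma)\,d\gamma .
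\end{equation}
On the vertical parts of the contour, the integrand is bounded by $Ce^{|y|/4}\exp(-cre^{|y|})$, where $y=\IM\gamma$. Locally in $\vartheta$ the contour can be kept fixed, so $\Psi_E$ solves the equation. The same bound gives $\Psi_E=O(r^{-1/4})$ and $\nabla\Psi_E=O(r^{-5/4})$ as $r\to0$. Hence $\Psi_E$ is locally in $W^{1,4/3}\subset H^{1/2}$.

On the side $\vartheta=\pm\omega$, we write the integration variable as $\pm(\omega+\gamma)$. Then $\det(\e(\pm\gamma_0),\Psi_E)$ is a constant multiple of
\[
\int_\Gamma e^{\kappa r\cos\gamma}\,p_\pm(-\gamma)\,\m(\pm(\omega+\gamma))\,d\gamma .
\]
The integrand is even, so the integral vanishes. Thus $\Psi_E\in\Dloc$.

\subsubsection*{Step 2: asymptotics}
For $r\ge1$, and locally in $\vartheta$, we replace the contour by two vertical lines that avoid the poles, one on each side of $\vartheta$, at a distance between $3\pi/4$ and $\pi$ from it. These lines contribute $O(e^{-cr})$, and the residues between them must be added. The poles other than $\pm\gamma_0+i\eta$ satisfy $|\RE\gamma-\vartheta|\ge\pi/2+c$. They can be enclosed by fixed contours on which $\RE\cos(\vartheta-\gamma)<0$, and they also contribute $O(e^{-cr})$.

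By \eqref{eq:edgewave} and Lemma \ref{lem:m}(iii), the poles $\pm\gamma_0+i\eta$ give the two waves in \eqref{eq:Psi}. Each of these poles lies between the two lines when $\xi_\pm(\vartheta)\neq0$. If it lies between them and $\xi_\pm(\vartheta)\ne1$, its contribution is $O(e^{-cr})$. This proves \eqref{eq:Psi}.

\subsubsection*{Step 3: uniqueness}
Let $u$ be a solution as in (i). By local regularity, its trace on each ray is locally square integrable, with polynomially growing norm. For $|\RE\gamma|<\gamma_0$, choose $\vartheta\in[-\omega,\omega]$ with $|\vartheta-\RE\gamma|<\pi/2$ and put
\[
F(\gamma)=\int_0^\infty\ip{\sigma\cdot e_\vartheta\,u,\ w_{\bar\gamma+\pi}}(r,\vartheta)\,dr,\qquad e_\vartheta=(-\sin\vartheta,\cos\vartheta).
\]
By Green's formula between two rays, this does not depend on $\vartheta$. So $F$ is holomorphic in the strip. It is bounded for $|\RE\gamma|\le\omega$. Indeed, we can choose $\vartheta$ in a finite set with $|\vartheta-\RE\gamma|\le\pi/4$, and use $|w_{\bar\gamma+\pi}|\le Ce^{|y|/2}\exp(-cre^{|y|})$ and the Cauchy--Schwarz inequality.

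Write $u=u_\pm(r)\e(\pm\gamma_0)$ on the two sides. We have $\sigma\cdot\n_\pm\,\e(\pm\gamma_0)=-\e(\pm\gamma_0+\pi)$ and $\ip{\e(\gamma),\e(\overline{\gamma'})}=\cos\frac12(\gamma-\gamma')$. Taking $\vartheta=\pm\omega$, we find
\begin{equation}\label{eq:Lap}
F(\pm(\omega+\gamma))=\mp p_\pm(\gamma)\int_0^\infty u_\pm(r)e^{-\kappa r\cos\gamma}\,dr,\qquad|\RE\gamma|<\pi/2 .
\end{equation}
Hence $F/\m$ is holomorphic for $|\RE\gamma|<\gamma_0$ and even about both $\omega$ and $-\omega$. It extends to an entire $4\omega$-periodic function, which is $O(e^{\pi|y|/(4\omega)})$ by Lemma \ref{lem:m}(ii). Its expansion in powers of $e^{i\pi\gamma/(2\omega)}$ shows that it is constant.

If this constant is zero, \eqref{eq:Lap} gives $u_\pm=0$. The extension of $u$ by zero then solves the Dirac equation in $\R^2$, so it is real analytic and vanishes. The space of solutions therefore has dimension one.

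\subsubsection*{Step 4: proof of (ii)}
The bound on $R_E$ follows from \eqref{eq:Psi} and $\sigma\cdot\tau_\pm\,g_\pm=g_\pm$. We have $(H-E)(e^{iEs}\Psi_0)=Ee^{iEs}R_0$. Apply Green's formula to $e^{iEs}\Psi_0$ and $\Psi_E$ in $S\cap\{r<R\}$, and let $R\to\infty$. By \eqref{eq:Psi},
\[
E\int_S\ip{e^{iEs}R_0,\Psi_E}=-i\big(e^{-i\delta_\theta(E)}-1\big).
\]
It remains to divide by $E$ and to let $E\to0$. \qed

\begin{proof}[Proof of Theorem \ref{thm:2d}(i)]
By scaling we may take $M=1$. Since $\Psi_E\notin L^2$, there is no eigenvalue in $(-1,1)$. There is none outside this interval by the virial argument of \cite[Section 5.2]{LTOB}. The transmission phase is given by \eqref{eq:Psi}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sector}}

\subsubsection*{Step 1: the half-plane}
In $\{x\cdot\n_\pm<0\}$, take $s=x\cdot\tau_\pm$. The functions $a(s)g_\pm$ form a reducing subspace, on which $H$ acts as $-i\pa_s$. The domain of $H$ is contained in $H^1$, and
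\[
\|Hu\|^2=\|\nabla u\|^2+\|u\|^2-\|u\|^2_{L^2(x\cdot\n_\pm=0)};
\]
see \cite{LTOB}. The form $\int_0^\infty|v'|^2-|v(0)|^2$ is non-negative if $v\perp e^{-t}$ or if $v(0)=0$. Hence $H^2\ge1$ on the orthogonal complement of the reducing subspace. For the orthogonal decomposition $u=e^{iEs}a(s)g_\pm+u^\perp$, this gives
\begin{equation}\label{eq:half}
\|(H-E)u\|^2\ge\|a'\|^2+(1-|E|)^2\|u^\perp\|^2 .
\end{equation}

\subsubsection*{Step 2: an estimate with a compact remainder}
Let $\chi(r)$ be a smooth function that vanishes for $r\le1$ and equals $1$ for $r\ge2$. For compactly supported $u\in\cD(H)$, put $u_0=\chi(1-\xi_+-\xi_-)u$. In the two half-planes, decompose
\[
\chi\xi_\pm u=e^{iEs}a_\pm[u](s)\,g_\pm+u_\pm^\perp .
\]
The function $a_\pm[u]$ is supported in $\{\mp s\ge1/2\}$. Let
\[
\mathcal N(u)=\|u_0\|+\sum_\pm\big(\|a_\pm[u]'\|+\|u_\pm^\perp\|\big),\qquad S'=\{r>2,\ |\vartheta|<7\omega/8\}.
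\]
By \eqref{eq:int} and \eqref{eq:half},
\[
\mathcal N(u)\le C\big(\|(H-E)u\|+\|u\|_{L^2(r<2)}+\|\rho^{-1}u\|_{L^2(S')}\big).
\]
We have $|a_\pm[u](s)|\le|s|^{1/2}\mathcal N(u)$, and $g_\pm=O(e^{-cr})$ on the part of $S'$ where $\xi_\pm\ne0$. Thus $\|u\|_{L^2(S')}\le C\mathcal N(u)$, and the contribution of $S'\cap\{r>R\}$ can be absorbed for $R$ large. Using also Hardy's inequality for $a_\pm[u]$, we obtain
\begin{equation}\label{eq:N}
\mathcal N(u)+\|\rho^{-1}u\|\le C\big(\|(H-E)u\|+\|u\|_{L^2(r<R)}\big).
\end{equation}
By truncation, \eqref{eq:N} extends to all $u\in\Dloc$ with $\rho^{-1}u\in L^2$.

\subsubsection*{Step 3: conclusion}
The last term in \eqref{eq:N} can be dropped when $u$ is orthogonal to $\Psi_E$ in $L^2(r<R)$, with a constant that is locally bounded in $E$. Otherwise, local compactness would give some $E$ and a non-zero solution in $\rho L^2$ orthogonal to $\Psi_E$ in $L^2(r<R)$, contradicting Lemma \ref{lem:Psi}(i).

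Given $u$, choose $c_u\in\C$ such that $v=u-c_u\Psi_E$ has this orthogonality property, and set
\[
Qu=c_u+a_+[v]+e^{-i\delta_\theta(E)}a_-[v].
\]
By \eqref{eq:Psi}, the function $1-a_+[\Psi_E]-e^{-i\delta_\theta(E)}a_-[\Psi_E]$ decays exponentially. So $Q$ is bounded in $L^2$. For $a=Qu$ we have $\|a'\|\le\mathcal N(v)$, and \eqref{eq:Psi} gives
\[
\|u-(a\circ s)\Psi_E\|=\|v-((a-c_u)\circ s)\Psi_E\|\le C\big(\mathcal N(v)+\|v\|_{L^2(r<2)}\big).
\]
The right-hand side is at most $C\|(H-E)v\|=C\|(H-E)u\|$. \qed

\subsection{Proofs of Lemmas \ref{lem:wedge} and \ref{lem:comp}}

\begin{proof}[Proof of Lemma \ref{lem:wedge}]
By \eqref{eq:Psi}, \eqref{eq:coarea} and scaling,
\[
\|(\cE_M-J_M)a\|^2+\|\cR_Ma\|^2\le C\int_{\R^2}|a|^2e^{-cM|s|}\,ds\,dx_3 .
\]
For $a\in C_c^\infty$, the formula for $A_M\cE_Ma$ follows from \eqref{eq:block} and $H\Psi_0=0$. It extends to $H^1$ because $A_M$ is closed. This proves (i).

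The Fourier transform in $x_3$ of a compactly supported $u\in\cD(A_M)$ takes its values in $\cD(H_M)^2$. So \eqref{eq:block} gives $\|A_Mu\|^2=\|H_Mu\|^2+\|\pa_3u\|^2$, and this extends to $\cD(A_M)$ by density. Apply the rescaled map $Q$, with $E=0$, to both components of $u(\cdot,x_3)$. Lemma \ref{lem:sector} bounds $a$, $\pa_sa$ and $u-\cE_Ma$. Since $Q$ is bounded and commutes with $\pa_3$, we also have $\|\pa_3a\|\le C\|\pa_3u\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
By a partition of unity and a diagonal argument, we may assume that the $u_M$ are supported in a fixed small ball. If it does not meet the boundary, \eqref{eq:int} applies. Otherwise $\Omega$ coincides in this ball with a wedge, possibly of aperture $\pi$, and we work in that wedge.

Lemma \ref{lem:wedge}(ii) gives $u_M=\cE_Ma_M+O(M^{-1})$, with $a_M$ bounded in $H^1$. A subsequence of $(a_M)$ converges to some $\varphi$, weakly in $H^1$ and strongly in $L^2_{\rm loc}$. If $\chi\in C_c^\infty$ equals $1$ on the ball, then $u_M=\chi\cE_Ma_M+o(1)\to\chi\varphi$. Since $\chi$ is arbitrary, $u_M\to\varphi$. For $b\in C_c^\infty(\R^2,\C^2)$, Lemma \ref{lem:wedge}(i) gives
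\[
\ip{A_Mu_M,J_Mb}=\ip{u_M,A_M\cE_Mb}+o(1)\longrightarrow\ip{\varphi,Db}=\ip{D\varphi,b}.\qedhere
\]
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:cone} and \ref{lem:Z}}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
Let $c_\mu=\dist(\mu,N)>0$. On the mode $e^{i\nu\vartheta}$, the surface operator acts as $\pa_r-\nu/r$. The Mellin transform therefore gives
\[
\|r^{1/2-\mu}D\varphi\|\ge c_\mu\|r^{-1/2-\mu}\varphi\|
\]
for upper $H^1$ sections with compact support in $\pa\cC\setminus\{0\}$.

We claim that for every $\Lambda>1$ there is $R\ge1$ such that
\begin{equation}\label{eq:ann}
\|r^{1/2-\mu}Tu\|\ge\tfrac12c_\mu\|r^{-1/2-\mu}u\|
\end{equation}
whenever $u\in\Dloc$ is supported in $\{M\le r\le\Lambda M\}$ for some $M\ge R$. If not, scaling gives $M\to\infty$ and upper spinors $u_M$, supported in $\{1\le r\le\Lambda\}$, with $\|r^{-1/2-\mu}u_M\|=1$ and $\|r^{1/2-\mu}A_Mu_M\|\le c_\mu/2$. The limit provided by Lemma \ref{lem:comp} violates the surface inequality.

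Choose radial functions $\chi_k$, supported in annuli of ratio $\Lambda$, with $\sum\chi_k^2=1$ and $\sum|\nabla\chi_k|^2\le C(r\log\Lambda)^{-2}$. Apply \eqref{eq:ann} to $\chi_ku$ and sum the squares. For $\Lambda$ large the commutators are absorbed. We obtain $R_\mu$ such that, when $\|u\|_\mu<\infty$,
\begin{align}
\|u\|_\mu&\le C\|Tu\|_{\mu-1}\qquad\text{if $u=0$ for }r<R_\mu,\label{eq:far}\\
\|u\|_\mu&\le C\big(\|Tu\|_{\mu-1}+\|u\|_{L^2(r<2R_\mu)}\big)\qquad\text{in general}.\label{eq:fred}
\end{align}
The last term is compact with respect to the norm $\|u\|_\mu+\|Tu\|_{\mu-1}$. So $T$ has finite-dimensional kernel and closed range in these spaces, which is the statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Z}]
Let $V$ be any complement of $Z_\mu$ in $Z_{\mu'}$. Let $\chi_M=\chi(r/M)$, where $\chi$ equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $z\in V$, apply \eqref{eq:fred} with weight $\mu$ to $\chi_Mz$. The norm of $\rho^{-1/2-\mu}z$ in $L^2(r<M)$ increases to infinity, uniformly on the unit sphere of $V$ by Dini's theorem. Hence the compact term can be absorbed for large $M$. Apply also \eqref{eq:far} with weight $\mu'$ to $(1-\chi_M)z$. After scaling, the two estimates give
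\[
\|(r+M^{-1})^{-1/2-\mu}z_M\|_{L^2(r<2)}+\|r^{-1/2-\mu'}z_M\|_{L^2(r>1)}\le C,
\]
uniformly in $z\in V\setminus\{0\}$.

By Lemma \ref{lem:comp}, a subsequence of $z_M$ converges away from the vertex, even if $z$ depends on $M$. The limit $h$ satisfies $Dh=0$, $\|h\|_{L^2(1<r<2)}=1$ and the same weighted bounds. Its Fourier expansion shows that it is a non-zero combination of the $h_\nu$ with $\mu<\nu<\mu'$. If there is no such $\nu$, then $V=\{0\}$, which is (i). If there is exactly one and $\dim V\ge2$, we can choose $z\in V$, depending on $M$, with $z_M\perp J_M(1_{\{1<r<2\}}h_\nu)$. This is a contradiction, and (ii) follows.

Point (iii) is clear on the finite-dimensional space $Z^c\cap L^2$. This space contains $Z_\mu$ for $\mu<-1/2$, so its codimension in $Z^c$ is at most one. Suppose that $z\in Z^c\setminus L^2$. Then (ii) applies to $z$ with $\nu=-1/2$. Thus $z_M$ is bounded in $L^2(\eps<r<R)$, while $\|z_M\|_{L^2(r<1)}\to\infty$ because $h_{-1/2}$ is not square integrable near $0$. This proves (iii) for $z$. Finally, $1_{\{r<M\}}z/\|z\|_{L^2(r<M)}$ tends weakly to zero. So $z$ is asymptotically orthogonal to $Z^c\cap L^2$ in $L^2(r<M)$, and (iii) holds uniformly on $Z^c$.
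\end{proof}

\section{Regular cones}\label{sec:reg}

\subsection{Proof of Theorem \ref{thm:reg}(i)}
We may assume that the reflection is $\iota(x)=(x_1,x_2,-x_3)$. Let $z\in Z(\cC)$ and $\tilde z=\sigma_3\,z\circ\iota$. Then
\[
\sigma\cdot\nabla z=z,\quad\sigma\cdot\nabla\tilde z=-\tilde z\ \text{ in }\cC,\qquad\sigma\cdot\n\,z=z,\quad\sigma\cdot\n\,\tilde z=-\tilde z\ \text{ on }\pa\cC .
\]
The vector field $X_j=\ip{\sigma_jz,\tilde z}$ is therefore divergence free, and $X\cdot\n=0$ on $\pa\cC$. On the plane $x_3=0$ we have $X_3=|z|^2$.

The half-cone $\cC\cap\{x_3>0\}$ is Lipschitz. Indeed, $\{y:\cC+y\subset\cC\}$ is an $\iota$-invariant convex cone with non-empty interior. It thus contains an open cone of vectors with $y_3>0$, and translations by these vectors preserve the half-cone. Green's formula in the half-cone, with a cut-off at scale $R$, gives
\[
\int_{\cC\cap\{x_3=0,\ r<R\}}|z|^2\le\frac CR\int_{\cC\cap\{R<r<2R\}}|z|^2\xrightarrow[R\to\infty]{}0 .
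\]
So $z$ vanishes on an open piece of the plane. By the equation, all its derivatives vanish there, and $z=0$ by analyticity. \qed

\subsection{Proof of Theorem \ref{thm:reg}(ii)}
It suffices to treat one cone $\cC=\{x_3>\phi(x_1,x_2)\}$. Divide $\R^2$ into sectors of aperture less than $\pi/2$ on which $\phi$ is linear, and call the dividing rays edges. For $p=(g,t)$ in the connected manifold $P=GL^+(3,\R)\times\R$, put
\[
\Phi_p(x)=g\big(x_1,x_2,x_3+t\phi(x_1,x_2)\big),\qquad\cC_p=\Phi_p(\R^3_+).
\]
We pull functions back to $\R^3_+=\{x_3>0\}$ by $\Phi_p$. Then $Y=\rho^{-1/2}L^2(\R^3_+,\C^2)$ is a fixed Hilbert space.

Let $X_p$ be the space of upper spinors $u\in\Dloc$ on $\cC_p$ with $\|u\|_0<\infty$ and $Tu\in Y$. By Lemma \ref{lem:cone}, $TX_p$ is closed in $Y$. By \S\ref{ss:prel} and truncation, its annihilator in $\rho^{1/2}L^2$ is $\{\sigma_2\bar z:z\in Z(\cC_p)\}$. Therefore
\begin{equation}\label{eq:codim}
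\operatorname{codim}_YTX_p=\dim Z(\cC_p).
\end{equation}
The space $X_p$ depends on $p$. We shall write $TX_p$, for $p$ near a given $p_0$, as the range of an analytic family of operators on a fixed space.

\subsubsection*{Step 1: a resolvent}
The operator $T+2=\sigma\cdot\nabla+1$ is injective on its $L^2$ domain, since $\RE\ip{(T+2)u,u}\ge\|u\|^2$. We claim that it has a right inverse $G_p:Y\to Y$ that depends analytically on $p$.

Let $k_0=e^{-|x|}/(4\pi|x|)$, so that $k=(1-\sigma\cdot\nabla)k_0$ is a fundamental solution of $T+2$. Let $\mathcal S$ be the principal value operator with kernel $k$ on $\pa\cC_p$, and let $P_-=(1-\sigma\cdot\n)/2$. The interior trace of $k*(h\,\delta_{\pa\cC_p})$ is $(\mathcal S-\frac12\sigma\cdot\n)h$. We can thus take
\[
G_pf=k*f+k*(h\,\delta_{\pa\cC_p}),\qquad\big(\tfrac12+P_-\mathcal SP_-\big)h=-P_-(k*f)|_{\pa\cC_p}.
\]
The operator $\mathcal S+\mathcal S^*$ has kernel $2k_0$ and is non-negative, so $\frac12+P_-\mathcal SP_-$ is invertible in $L^2$. It is also invertible in $\rho^{-1/2}L^2$, because conjugation by $(R+r)^{1/2}$ changes $\mathcal S$ by $O(1/R)$ in norm.

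For complex $p$ close to $p_0$, the vector $\Phi_p(x)-\Phi_p(y)$ differs from its value at $p_0$ by $O(|p-p_0||x-y|)$. Hence the kernel $k(\Phi_p(x)-\Phi_p(y))$ is holomorphic in $p$ and bounded by $C|x-y|^{-2}e^{-c|x-y|}$. By Schur's test, it defines uniformly bounded operators in the weighted spaces when at least one variable ranges over $\R^3_+$. The operator $\mathcal S$ is uniformly bounded as well. Between two different faces this follows from Hilbert's inequality. Within one face, it is the convolution with a truncated odd homogeneous kernel of degree $-2$ plus an integrable kernel. The normals and the Jacobians are piecewise constant and analytic in $p$. This proves the claim.

\subsubsection*{Step 2: the edge solutions}
For each edge $e$, choose an open planar sector that contains $e$ and has strictly smaller aperture, on both sides, than the union of the two adjacent sectors. We do this so that the chosen sectors cover $\R^2\setminus\{0\}$. Let $O_e$ be the product of this sector with $[0,\infty)$. On $\Phi_p(O_e)$, the cone $\cC_p$ coincides with a wedge.

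In this wedge, Lemma \ref{lem:Psi}(i) shows that the two-dimensional space $\Psi_0\otimes\C^2$ is invariant under $K$ and under taking upper components. So its upper elements are the multiples of a single solution $\psi_{e,p}$ of $T\psi=0$. For $p$ near $p_0$, we take for $\psi_{e,p}$ the upper component of $\Psi_0\otimes a_0$ with a fixed $a_0$, in a frame that depends analytically on $p$. Let
\[
w_e(x)=e^{-cx_3}\big(1+\dist(x,e)^{-1/4}\big).
\]
We claim that, for small $c>0$, the map $p\mapsto\psi_{e,p}\circ\Phi_p$ is analytic with values in $w_eL^\infty(O_e)$.

The half-aperture $\omega$ of the wedge, and the polar coordinates $(r,\vartheta)$ of $\Phi_p(x)$ about the edge, extend holomorphically in $p$. Uniformly in $x$, the radius is multiplied by $1+O(|p-p_0|)$ and the angle is shifted by $O(|p-p_0|)$. By Lemma \ref{lem:m}(iv), the integral \eqref{eq:Somm} is then holomorphic in $p$, and the estimates in Steps 1 and 2 of \S\ref{ss:Psi} remain valid. Near the corresponding face, the exponent of $g_\pm$ is $\Phi_p(x)\cdot\n_\pm=-c_\pm(p)x_3$, with $c_\pm$ holomorphic and $c_\pm(p_0)>0$. Thus $|\psi_{e,p}\circ\Phi_p|\le Cw_e$ for complex $p$ near $p_0$, and the claim follows from Cauchy's estimates.

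\subsubsection*{Step 3: parametrization of $X_p$}
Let $B_e$ be the completion of the scalar Lipschitz functions with compact support in $O_e$ for the Hilbert norm
\[
\big(\|w_e\rho^{1/2}\nabla b\|^2+\|w_e\rho^{-1/2}b\|^2\big)^{1/2}.
\]
We claim that, for real $p$ near $p_0$,
\begin{equation}\label{eq:Xp}
X_p=\sum_eB_e\,\psi_{e,p}+G_pY .
\end{equation}
The inclusion $\supset$ follows from $T(b\psi_{e,p})=(\sigma\cdot\nabla b)\psi_{e,p}$.

Conversely, let $u\in X_p$, and for $j\ge0$ put
\[
\eps_j=\|Tu\|_{L^2(r\asymp2^j)}+2^{-j}\|u\|_{L^2(r\asymp2^j)},\qquad\text{so that }\sum_j2^j\eps_j^2<\infty .
\]
Use a dyadic partition of unity with gradients $O(1/r)$ to split $u$ into a compactly supported piece, pieces supported away from the boundary, and pieces $u_{e,j}$ supported in $O_e\cap\{r\asymp2^j\}$. By \eqref{eq:int}, the sum of the pieces of the first two kinds belongs to $Y$. Let $\pi_e$ be the coordinate map of the wedge, denoted $(s,x_3)$ in Lemma \ref{lem:wedge}. This lemma gives scalar functions $a_{e,j}$ with
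\[
2^{-j}\|a_{e,j}\|+\|\nabla a_{e,j}\|+\|u_{e,j}-(a_{e,j}\circ\pi_e)\psi_{e,p}\|\le C\eps_j .
\]
Put $b_e=\sum_j\tilde\chi_{e,j}\,(a_{e,j}\circ\pi_e)$, where the $\tilde\chi_{e,j}$ are slightly larger dyadic cut-offs in $O_e$. As in \eqref{eq:coarea}, we have $\|w_e(a\circ\pi_e)\|_{L^2(O_e)}\le C\|a\|$. Therefore $b_e\in B_e$, and $u'=u-\sum_eb_e\psi_{e,p}$ belongs to $Y$. Since also $Tu'\in Y$, we get $u'=G_p(T+2)u'$. This proves \eqref{eq:Xp}.

\subsubsection*{Step 4: conclusion}
Define $L_p:\big(\bigoplus_eB_e\big)\oplus Y\to Y$ by
\[
L_p\big((b_e),f\big)=\sum_e(\sigma\cdot\nabla b_e)\psi_{e,p}+f-2G_pf ,
\]
where the gradient is that of $\cC_p$. This family is analytic, and its range is $TX_p$. By \eqref{eq:codim}, $L_pL_p^*$ is a real analytic family of self-adjoint Fredholm operators, invertible exactly when $\cC_p$ is regular. Taking the determinant of a Schur complement, we see that the set $P'$ of non-regular parameters is locally the zero set of a real analytic function.

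For $t=0$ the cone is a half-space, which is regular by (i). As $P$ is connected, the closed set $P'$ has empty interior and measure zero. For $t>0$ we have $\cC_{(g,t)}=g\operatorname{diag}(1,1,t)\,\cC$. A change of variables and Fubini's theorem show that the set of $g$ for which $g\cC$ is not regular is closed and has measure zero. \qed

\section{Eigenvalue asymptotics}\label{sec:asym}

\subsection{Proof of Theorem \ref{thm:edge}}
Let $r$ be the distance to the vertices and $r_M=r+M^{-1}$. Since $\Omega$ is convex, we can fix $\nu\in(\frac12,1)$ with $\nu<\pi/\Theta_v$ for all $v$. By separation of variables, every $\varphi\in\ker(D_\Sigma-\lambda)$ satisfies
\begin{equation}\label{eq:phi}
|\varphi|+r|\nabla\varphi|\le Cr^{\nu-1/2}.
\end{equation}
So the integrals defining $q$ converge. Along an edge we have $D_\perp\varphi=\lambda\varphi+i\sigma_1\pa_3\varphi$, and an integration by parts shows that $q$ is Hermitian.

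Let $u_M$ be normalized eigenfunctions of $A_M$ with eigenvalues $\lambda_M\to\lambda$. By Theorem \ref{thm:main}(i), a subsequence satisfies $u_M\to\psi\in\ker(D_\Sigma-\lambda)$. By Lemma \ref{lem:Z}(i), $Z_{1/2}=Z_0=\{0\}$ at every vertex. Lemma \ref{lem:cone} with $\mu=1/2$ then gives
\begin{equation}\label{eq:hardy}
\|r_M^{-1}u_M\|\le C .
\end{equation}

\subsubsection*{Step 1: a quasimode}
Fix $\varphi\in\ker(D_\Sigma-\lambda)$. On $\Sigma$ minus its vertices, choose a partition of unity $(\chi_e)$ with $|\nabla\chi_e|\le C/r$. We require $\chi_e$ to be supported in the two faces adjacent to $e$, at a distance at least $cr$ from the other edges. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $W_e$ be the wedge of $e$, and put
\[
\kappa_e(x)=\chi\Big(\frac{\dist(x,\pa W_e)}{\eps\,r(x)}\Big),\qquad\chi_{e,M}=\big(1-\chi(Mr)\big)\chi_e,\qquad F_M=\sum_e\kappa_e\,\cE^e_M(\chi_{e,M}\varphi).
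\]
The point of $\pa W_e$ with coordinates $(s(x'),x_3)$ is within $C\dist(x,\pa W_e)$ of $x$. Hence, for a small fixed $\eps$, each term is supported where $\Omega$ coincides with $W_e$. We have $F_M\in\cD(A_M)$ and $F_M\to\varphi$.

By Lemma \ref{lem:wedge}(i),
\[
(A_M-\lambda)F_M=\sum_e\kappa_e\,\cR_M^e(\chi_{e,M}D_\perp\varphi)+Y_M ,
\]
where $Y_M$ collects the derivatives of the cut-offs. The derivatives of $\chi(Mr)$ are supported in $r\asymp1/M$. Those of $\kappa_e$ are supported at depth at least $\eps r$, where $\Psi_0(Mx')=O(e^{-cMr})$. Those of $\chi_e$ are supported at a distance at least $cr$ from the edges. There, by \eqref{eq:Psi}, all the $\cE_M^e$ have the same profile up to $O(\sqrt Me^{-cMr})$, and the leading terms cancel because $\sum_e\nabla\chi_e=0$. With \eqref{eq:phi}, we conclude that $Y_M$ is supported in $r\ge c/M$ and that
\[
|Y_M|\le C\sqrt M\,r^{\nu-3/2}e^{-cMr}\Big(1+\sum_e\big(M\dist(x,e)\big)^{-1/4}\Big).
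\]
Thus $\|r_MY_M\|\le CM^{-1/2-\nu}$, and \eqref{eq:hardy} gives $M\ip{Y_M,u_M}\to0$.

\subsubsection*{Step 2: the edge terms}
Fix $e$. With a fixed dyadic partition of unity, write $\chi_{e,M}D_\perp\varphi=\sum_tb_t$, where $b_t$ is supported in $r\asymp t$ and $t\ge c/M$. By \eqref{eq:phi},
\[
\sup_s\|b_t(s,\cdot)\|_{L^2(\R)}\le Ct^{\nu-1},\qquad\|\cR^e_Mb_t\|\le CM^{-1/2}t^{\nu-1}.
\]
Let $v_t$ be $u_M$ multiplied by a cut-off at scale $t$ that equals $1$ on the support of $\kappa_e\cR_M^eb_t$ and is supported where $\Omega$ coincides with $W_e$. By \eqref{eq:hardy}, $\|v_t\|\le Ct$ and $\|A_Mv_t\|\le C$. Lemma \ref{lem:wedge}(ii) gives $v_t=\cE^e_Ma_t+O(M^{-1})$, with $\|a_t\|\le Ct$ and $\|\nabla a_t\|\le C$. In particular, $\sup_s\|a_t(s,\cdot)\|_{L^2(\R)}\le Ct^{1/2}$. Setting $y=Mx'$, we obtain
\begin{multline*}
M\ip{\kappa_e\cR_M^eb_t,u_M}=\int_S\ip{R_0,\Psi_0}(y)\int_\R\kappa_e\Big(\frac yM,x_3\Big)\ip{b_t,a_t}\Big(\frac{s(y)}M,x_3\Big)\,dx_3\,dy\\
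+O(M^{-1/2}t^{\nu-1}).
\end{multline*}
This is $O(t^{\nu-1/2})$ uniformly in $M$, which is summable over dyadic $t\le C$.

For fixed $t$, the functions $a_t$ converge weakly in $H^1$ to the cut-off times $\psi$, as in the proof of Lemma \ref{lem:comp}. They are also uniformly H\"older continuous in $s$ with values in $L^2(\R)$. So the inner integral tends to $\int_e\ip{b_t,\psi}$. Dominated convergence and Lemma \ref{lem:Psi}(ii) give
\begin{equation}\label{eq:first}
M(\lambda_M-\lambda)\ip{F_M,u_M}=M\ip{(A_M-\lambda)F_M,u_M}\longrightarrow-q(\varphi,\psi).
\end{equation}

\subsubsection*{Step 3: conclusion}
Taking $\varphi=\psi$ in \eqref{eq:first} shows that $M(\lambda-\lambda_M)$ converges along the subsequence. Taking arbitrary $\varphi$ shows that the limit is an eigenvalue of $q$, with eigenvector $\psi$. Apply this to $n$ orthonormal eigenfunctions whose eigenvalues tend to $\lambda$. Their limits form an orthonormal basis of $\ker(D_\Sigma-\lambda)$, so the $n$ limiting values are $q_1,\dots,q_n$. They do not depend on the subsequence. \qed

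\subsection{Proof of Corollary \ref{cor:plato}}
The vertices are regular by Theorem \ref{thm:reg}(i). On a face with center $x_F$, the tangential tensor $\mathsf T_{jk}=\RE\ip{-i\alpha_j\pa_k\varphi,\varphi}$ satisfies $\sum_j\pa_j\mathsf T_{jk}=0$ and has trace $\lambda|\varphi|^2$. Integrate the divergence of $\sum_k\mathsf T_{jk}(x-x_F)_k$ over the face. By \eqref{eq:phi}, the vertices do not contribute. When we sum over the faces, the terms coming from the component of $x-x_F$ parallel to an edge cancel between its two faces. What remains is
\[
\lambda\|\varphi\|^2=2r_0\sum_e\int_e\ip{D_\perp\varphi,\varphi}.
\]
Hence $q$ is $\lambda\ell(\theta)/(2r_0)$ times the scalar product. \qed

\subsection{Proof of Theorem \ref{thm:2d}(ii)}
All estimates below are uniform for $\lambda/M$ in a compact subset of $(-1,1)$. On such a set, the left-hand side $\mathsf h(\lambda)$ of \eqref{eq:BS} has derivative $L+O(M^{-1})$. So the $\Lambda_k$ are well defined and uniformly separated.

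\subsubsection*{Step 1: quasimodes}
Cover $\pa\Omega$ by a cyclic chain of small discs centered on $\pa\Omega$, with each corner at the center of one disc and outside the closures of the others. We require that, in each doubled disc, $\Omega$ coincides with a sector with vertex at the center, possibly of aperture $\pi$. In each disc we have the exact solution
\[
\Psi^M=\sqrt M\,\Psi_{\lambda/M}(M\,\cdot),
\]
moved into position by a rigid motion and its spin lift.

By \eqref{eq:Psi}, we can choose unimodular factors successively, so that consecutive solutions agree on the overlaps up to $O(e^{-cM})$. After one turn, the solution is multiplied by $-e^{i\mathsf h(\lambda)}$. The sign comes from \eqref{eq:par} and $\sum_j(\pi-\theta_j)=2\pi$. For $\lambda=\Lambda_k$ this factor equals $1$. A partition of unity then gives $U_k\in\cD(H_M)$ with
\[
\|U_k\|^2\to L,\qquad\|(H_M-\Lambda_k)U_k\|=O(e^{-cM}).
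\]
Thus there is an eigenvalue within $O(e^{-cM})$ of $\Lambda_k$.

\subsubsection*{Step 2: there are no other eigenvalues}
Let $u_M$ be normalized eigenfunctions with eigenvalues $\lambda_M$ in the range considered. By \eqref{eq:int}, $u_M$ tends to $0$ in $L^2$ away from the boundary. Let $\chi$ be a cut-off supported in a doubled disc and equal to $1$ near the closed disc. Lemma \ref{lem:sector} gives
\[
\chi u_M=(a_M\circ s)\Psi^M+O(M^{-1}),
\]
with $a_M$ bounded in $H^1(\R)$. Let $a$ be a weak limit of $(a_M)$.

Take $b\in C_c^\infty(\R)$, supported in the interior of the boundary arc where $\chi=1$. The function $(H_M-\lambda_M)(\chi u_M)$ is supported where $\nabla\chi\ne0$, and there $(b\circ s)\Psi^M$ is exponentially small. On the other hand, Lemma \ref{lem:Psi}(ii) gives
\[
(H_M-\lambda_M)\big((b\circ s)\Psi^M\big)=-i(b'\circ s)\Psi^M+o(1)\quad\text{in }L^2 .
\]
The symmetry of $H_M$ now yields $\int a\,\overline{b'}=0$, so $a$ is constant on the arc.

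Along a subsequence, $u_M$ is therefore a constant multiple of $\Psi^M$ in each disc, up to $o(1)$ in $L^2$. With the phases chosen in Step 1, consecutive constants agree. They are not zero, because $\|u_M\|=1$. Closing the chain gives $-e^{i\mathsf h(\lambda_M)}\to1$. Hence, for suitable $k=k(M)$,
\[
\lambda_M-\Lambda_k\to0,\qquad\dist(u_M,\C U_k)\to0 .
\]
Two orthonormal eigenfunctions cannot both be close to $\C U_k$. So the eigenvalues found in Step 1 are simple, and there are no others. The expansion for fixed $k$ follows from $\delta_\theta(E)=\ell(\theta)E+O(E^3)$. \qed

\appendix
\section{A function of Malyuzhinets type}

\begin{lemma}\label{lem:m}
Let $\omega\in(0,\pi)$, $\gamma_0=\omega+\pi/2$, $\eta\in\R$ and $p_\pm(\gamma)=\sin\frac12(\gamma+\frac\pi2\pm i\eta)$. There is a meromorphic function $\m$ on $\C$, depending continuously on $\eta$, with the following properties.
\begin{enumerate}[(i)]
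\item The functions $\m(\pm(\omega+\gamma))/p_\pm(\gamma)$ are even. The zeros and poles of $\m$ satisfy $|\IM\gamma|=|\eta|$ and $|\RE\gamma|\ge\gamma_0$, and their real parts lie in a discrete set independent of $\eta$.
\item In every vertical strip, $|\m(\gamma)|\asymp e^{-\pi|\IM\gamma|/(4\omega)}$ as $|\IM\gamma|\to\infty$.
\item The only poles with $|\RE\gamma|=\gamma_0$ are $\pm\gamma_0+i\eta$. They are simple, and
\[
\Res_{-\gamma_0+i\eta}\m=-e^{i\delta_{2\omega}(\tanh\eta)}\Res_{\gamma_0+i\eta}\m .
\]
\item The function $\m$ is jointly meromorphic in $(\gamma,\omega)$ for $\omega$ near $(0,\pi)$ in $\C$. In every vertical strip, for $\omega$ close to a given real value, its poles move continuously and $\m(\gamma)=O(e^{-|\IM\gamma|/4})$ uniformly as $|\IM\gamma|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\RE\gamma|<\gamma_0$, define $\m(\gamma)=\exp\int_0^\gamma\mathfrak l$, where
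\[
\mathfrak l(\gamma)=\int_0^\infty\Big(\frac{\cos\eta t\,\sinh\gamma t}{2\cosh\frac{\pi t}2\,\sinh\omega t}-i\,\frac{\sin\eta t\,\cosh\gamma t}{2\sinh\frac{\pi t}2\,\cosh\omega t}\Big)dt .
\]
Let $a_\pm=\frac\pi2\pm i\eta$. For $|\RE\gamma|<\pi/2$, a classical integral gives
\[
\pm\big[\mathfrak l(\pm(\omega+\gamma))+\mathfrak l(\pm(\omega-\gamma))\big]=2\int_0^\infty\frac{\cosh\gamma t\,\sinh(\pi-a_\pm)t}{\sinh\pi t}\,dt=\frac{\sin a_\pm}{\cos\gamma-\cos a_\pm}.
\]
The right-hand side is the logarithmic derivative of $p_\pm(\gamma)/p_\pm(-\gamma)$. Hence
\begin{equation}\label{eq:fe}
\m(\pm(\omega+\gamma))=\m(\pm(\omega-\gamma))\,\frac{p_\pm(\gamma)}{p_\pm(-\gamma)} .
\end{equation}
These relations continue $\m$ to $\C$ and prove (i).

We can write $\mathfrak l(\gamma)=\mathrm{p.v.}\int_\R k(t)e^{\gamma t}\,dt$, where $k$ is holomorphic in a strip around $\R$, except for a simple pole at $0$ with residue $1/(4\omega)$. Shifting the contour gives
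\[
\mathfrak l(\gamma)=\pm\frac{i\pi}{4\omega}+O(e^{-c|\IM\gamma|})\quad\text{as }\IM\gamma\to\pm\infty,
\]
uniformly in closed substrips of $|\RE\gamma|<\gamma_0$. The quotients in \eqref{eq:fe} have non-zero limits as $\IM\gamma\to\pm\infty$, so (ii) follows. The same formulas hold for complex $\omega$ close to $(0,\pi)$. Since then $\RE\frac{\pi}{4\omega}>\frac14$, they give (iv).

Finally, let $\gamma_1=\omega-\pi/2$. By \eqref{eq:fe}, the poles on the lines $|\RE\gamma|=\gamma_0$ are as stated, and
\[
\Res_{\pm\gamma_0+i\eta}\m=\mp2\cosh\eta\ \m(\pm\gamma_1-i\eta).
\]
Integrating $\mathfrak l$ along a horizontal segment, we get
\begin{align*}
\log\frac{\m(-\gamma_1-i\eta)}{\m(\gamma_1-i\eta)}
&=i\int_0^\infty\frac{\sin2\eta t\,\sinh\gamma_1t}{2t}\Big(\frac1{\cosh\frac{\pi t}2\sinh\omega t}+\frac1{\sinh\frac{\pi t}2\cosh\omega t}\Big)dt\\
&=i\int_0^\infty\frac{\sin2\eta t}{t}\;\frac{2\sinh\gamma_1t\,\sinh\gamma_0t}{\sinh\pi t\,\sinh2\omega t}\,dt .
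\end{align*}
Since $2\sinh\gamma_1t\,\sinh\gamma_0t=\cosh2\omega t-\cosh\pi t$, this equals $i\delta_{2\omega}(\tanh\eta)$.
\end{proof}

\end{document}
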